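\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsfonts}

\newcommand{\nc}{\newcommand}
\nc{\slt}{\mathfrak{sl}_2}
\nc{\slth}{\widehat{\mathfrak{sl}}_2}
\nc{\g}{\mathfrak{g}}
\nc{\fa}{\mathfrak{a}}
\nc{\fb}{\mathfrak{b}}
\nc{\fp}{\mathfrak{p}}
\nc{\fe}{\mathfrak{e}}
\nc{\la}{\lambda}
\nc{\al}{\alpha}
\nc{\be}{\beta}
\nc{\C}{\mathbb C}
\nc{\Z}{\mathbb Z}
\nc{\T}{\otimes}
\nc{\ch}{\operatorname{ch}}
\nc{\gr}{\operatorname{gr}}
\nc{\ev}{\operatorname{ev}}
\nc{\bn}{{\bf n}}
\nc{\bm}{{\bf m}}
\nc{\bs}{{\bf s}}
\nc{\bN}{{\bf N}}
\nc{\bM}{{\bf M}}
\nc{\cF}{\mathcal F}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\numberwithin{equation}{section}

\title[Current algebras without vertex operators]
{Two dimensional current algebras\\ without vertex operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
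\begin{abstract}
We give a short proof of the fermionic formula of B.~Feigin and E.~Feigin for
the characters of two dimensional current algebras. The proof rests on
divisibility properties of symmetric polynomials. A linear substitution then
gives their formula for the fusion product of two integrable
$\slth$-modules. This second formula does not hold for all highest weights.
We determine exactly when it holds, and we compute the character for all
highest weights by means of a monomial basis.
\end{abstract}
\maketitle

\section*{Introduction}
Our purpose is to give an elementary proof of the character formulas of
B.~Feigin and E.~Feigin \cite{FF}. We begin with the objects involved.

Let $V_1,V_2$ be modules over a Lie algebra $\g$ with cyclic vectors $v_1,v_2$.
Let $g\T u^j\in\g\T\C[u]$ act on $V_1\T V_2$ by evaluation at $u=1$ in the
first factor and at $u=0$ in the second. The degree in $u$ defines a
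filtration
$$F_m=\mathrm{span}\{(g_1\T u^{j_1})\cdots(g_p\T u^{j_p})(v_1\T v_2):\
j_1+\dots+j_p\le m\}.$$
The associated graded space is the fusion product $V_1*V_2$ of \cite{FL}.
It is symmetric in the two factors.

Let $L_{i,k}$, $0\le i\le k$, be the irreducible integrable $\slth$-modules
of level $k$. The product $L_{i_1,k_1}*L_{i_2,k_2}$ was studied for $k_1=1$ in
\cite{FFJMT} and for arbitrary levels in \cite{FF}. The latter paper has two
parts. The first computes the character of an algebra generated by two
commuting currents $a(z),b(z)$, in which $a(z)^ib(z)^j$ vanishes outside a
convex Young diagram. The argument uses lattice vertex operator algebras and a
degeneration of their subspaces. The second part compares such an algebra with
a fusion product of principal subspaces. It uses the boson-fermion
correspondence and a deformation inside an exterior algebra. We do not know of
another proof of these results.

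We prove the first result \cite[Theorems 2.1, 2.2]{FF} in full generality and
from first principles (Theorem \ref{main}). We map the algebra to an algebra
$B$ generated by currents of square zero, and observe that the dual map is
triangular with respect to the Gordon filtration. This gives the character and
shows that the map is injective. The second part then needs no deformation,
since the tensor product of principal subspaces itself maps to $B$ by a linear
substitution. The only outside input beyond textbook material is the classical
description of a single principal subspace, which \cite{FF} also uses.

The statements on fusion products need a correction. (We refer throughout to
the arXiv version of \cite{FF}.) Number the two modules so that $k_1\le k_2$,
and $i_1\le i_2$ if $k_1=k_2$. Proposition 3.1 and Theorem 3.1 of \cite{FF} are
stated for all $i_1,i_2$. We show that they are true if and only if
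\begin{equation}\label{cond}\tag{$*$}
(i_1,i_2)=(k_1,k_2),\qquad\text{or}\qquad i_1=0\ \text{ and }\ i_2\le k_2-k_1+1.
\end{equation}
For example, for $i_1=i_2=k_1=1$, $k_2=2$ the algebra proposed there has
the basis $1,a_0,a_0^2,b_0,a_0b_0$ in $q$-degree zero, while the fusion product
has dimension $4$ in that degree. For arbitrary weights we construct a monomial
basis, which gives the character by an explicit recursion
(Theorem \ref{basis}). We do not obtain a fermionic formula outside
\eqref{cond}.

Several ingredients are borrowed. The Gordon filtration and Lemma \ref{double}
are due to Feigin and Stoyanovsky \cite{FS}; see \cite{AKS} for a detailed
account and \cite{FJMMT} for a version with two currents. For one current, our
dual map produces the symmetrized products familiar from \cite{CGT,AKS}.
The algebra $B$ is a graph algebra as in \cite{BJM}. Its graph and the map to
it are read off from the vertex operators of \cite{FF}, and our substitution
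was suggested by the deformation used there. Section 4 uses the
multiplicativity of standard monomials, as in \cite{SS}, and a count along
fibers, as in \cite{CM}.

The plan is as follows.

Section 1 contains three short lemmas on currents and symmetric polynomials.

Section 2 proves the character formula for two dimensional current algebras.

Section 3 derives the formulas for fusion products and shows that
\eqref{cond} is necessary.

Section 4 treats arbitrary highest weights. It is not used in Sections 1--3.

\section{Currents and symmetric polynomials}
A current is a series $a(z)=\sum_{n\ge0}a_nz^n$ with commuting coefficients,
and $\deg_qa_n=n$. (In \cite{FF} the coefficient $a_n$ is written $a_{-n}$.)
A relation between currents is imposed coefficientwise. The relation
$z^c\mid a(z)^i$ means that the first $c$ coefficients of $a(z)^i$ vanish.
All duals are graded duals. We put $(n)_+=\max(n,0)$ and
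$(q)_n=\prod_{j=1}^n(1-q^j)$.

Consider the polynomial ring in the coefficients of finitely many currents
$E^v(z)$, and its component of degree $N_v$ in the coefficients of each $E^v$.
We encode a functional $\theta$ on this component by the polynomial
$$\theta\Bigl(\prod_v E^v(\xi_{v,1})\cdots E^v(\xi_{v,N_v})\Bigr).$$
This identifies the dual of the component with the ring $\Lambda_\bN$ of
polynomials symmetric in each group $\xi_{v,1},\dots,\xi_{v,N_v}$. The
$q$-degree becomes the usual degree. A functional respects a relation
$E^{v_1}(z)\cdots E^{v_p}(z)=0$ exactly when its polynomial vanishes on setting
$p$ corresponding variables equal to $z$. Divisibility relations translate in
the same way.

Take a finite simple graph with an integer $C_v\ge0$, called the shift, at each
vertex $v$. Its \emph{graph algebra} $B$ is defined by the relations
$$E^v(z)^2=0,\qquad E^v(z)E^{v'}(z)=0\ \text{ for edges }\{v,v'\},\qquad
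z^{C_v}\mid E^v(z).$$

\begin{lem}\label{graph}
The dual of the component $B_\bN$ is $\Pi_\bN\Lambda_\bN$, where
$$\Pi_\bN=\prod_{v,p}\xi_{v,p}^{C_v}\ \prod_v\prod_{p<p'}(\xi_{v,p}-\xi_{v,p'})^2
\prod_{\text{\rm edges }\{v,v'\}}\ \prod_{p,p'}(\xi_{v,p}-\xi_{v',p'}).$$
\end{lem}
\begin{proof}
The relations say that the polynomial is divisible by each $\xi_{v,p}^{C_v}$
and by each of the listed differences. A polynomial symmetric in $\xi,\xi'$ and
divisible by $\xi-\xi'$ is divisible by $(\xi-\xi')^2$.
\end{proof}

We order the partitions of $n$ lexicographically. For a partition $\al$ and a
symmetric polynomial $f(\xi_1,\dots,\xi_n)$, possibly depending on further
variables, put
$$\rho_\al f=f(\underbrace{t_1,\dots,t_1}_{\al_1},
\underbrace{t_2,\dots,t_2}_{\al_2},\dots).$$

\begin{lem}\label{double}
If $\rho_\gamma f=0$ for all $\gamma>\al$, then $\rho_\al f$ is divisible by
$(t_p-t_{p'})^{2\al_{p'}}$ for all $p<p'$.
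\end{lem}
\begin{proof}
Specialize only the first $p$ groups of variables and call the result $g$. Let
$\xi$ be one of the remaining variables. The partition with parts
$\al_1,\dots,\al_{p-1},\al_p+1,1,\dots,1$ is greater than $\al$, so
$g|_{\xi=t_p}=0$. Differentiating this identity in $t_p$ and using the symmetry
of $f$ gives $(\al_p+1)(\partial_\xi g)|_{\xi=t_p}=0$. Hence $(\xi-t_p)^2$
divides $g$ for every remaining $\xi$. Now set $\al_{p'}$ of these variables
equal to $t_{p'}$.
\end{proof}

\begin{lem}\label{triang}
Let $a(z)=E^1(z)+\dots+E^k(z)$ with $E^l(z)^2=0$. Let $\al$ be a partition with
$\al_1\le k$ and let $\bN=(N_1,\dots,N_k)$ be its conjugate. The component of
multidegree $\bN$ of $\prod_pa(t_p)^{\gamma_p}$ vanishes for $\gamma>\al$.
For $\gamma=\al$ it is a nonzero multiple of
$\prod_lE^l(t_1)\cdots E^l(t_{N_l})$.
\end{lem}
\begin{proof}
Up to the factor $\prod\gamma_p!$, this component is the sum of the products
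$\prod E^l(t_p)^{\epsilon_{pl}}$ over all $0$-$1$ matrices $(\epsilon_{pl})$ with
row sums $\gamma_p$ and column sums $N_l$. The first $p$ rows of such a matrix
contain at most $\sum_l\min(p,N_l)=\al_1+\dots+\al_p$ ones. This excludes
$\gamma>\al$. For $\gamma=\al$ equality holds for every $p$, which forces the
ones of each column to occupy its top rows.
\end{proof}

\section{Commutative algebras}
Fix integers $\la_0\ge\la_1\ge\dots\ge\la_s\ge0$ such that the differences
$\la_{r-1}-\la_r$ are nondecreasing in $r$. Fix also nonnegative integers
$c_1,\dots,c_{\la_0}$ and $d_1,\dots,d_s$, and put
$C_l=c_1+\dots+c_l$, $D_r=d_1+\dots+d_r$. The algebra
$A=A_{\la;{\bf c},{\bf d}}$ is generated by two currents $a(z),b(z)$ with the
relations
\begin{gather}
a(z)^{\la_j+1}b(z)^j=0\quad(0\le j\le s),\qquad b(z)^{s+1}=0,\label{rel1}\\
z^{C_1+\dots+C_i}\mid a(z)^i\quad(i\le\la_0),\qquad
z^{D_1+\dots+D_j}\mid b(z)^j\quad(j\le s).\label{rel2}
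\end{gather}
In its character, $a_n$ has weight $zq^n$ and $b_n$ has weight $zuq^n$.

Let $B$ be the graph algebra with currents $E^1,\dots,E^{\la_0}$ and
$F^1,\dots,F^s$, with shifts $C_l$ and $D_r$ respectively, and with an edge
between $E^l$ and $F^r$ whenever $\la_r<l\le\la_{r-1}$.

For $\bn\in\Z_{\ge0}^{\la_0}$ and $\bm\in\Z_{\ge0}^s$ put
$N_l=\sum_{i\ge l}n_i$, $M_r=\sum_{j\ge r}m_j$, $|\bn|=\sum_i in_i$ and
$(q)_\bn=\prod_i(q)_{n_i}$, and similarly define $|\bm|$ and $(q)_\bm$. Set
$$Q(\bn,\bm)=\sum_lN_l(N_l-1+C_l)+\sum_rM_r(M_r-1+D_r)
+\sum_r\sum_{\la_r<l\le\la_{r-1}}N_lM_r.$$

\begin{theorem}\label{main}
The formulas $a(z)\mapsto\sum_lE^l(z)$, $b(z)\mapsto\sum_rF^r(z)$ define an
injective homomorphism $\pi:A\to B$, and
\begin{equation}\label{mf}
\ch A=\sum_{\bn\in\Z_{\ge0}^{\la_0},\ \bm\in\Z_{\ge0}^s}
z^{|\bn|+|\bm|}u^{|\bm|}\frac{q^{Q(\bn,\bm)}}{(q)_\bn(q)_\bm}.
\end{equation}
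\end{theorem}

Expanding $N_l$ and $M_r$, and treating undefined entries as zero, we get
\begin{multline*}
Q=\sum_{i,j}\min(i,j)(n_in_j+m_im_j)+\sum_{i,j}(i-\la_j)_+n_im_j-|\bn|-|\bm|\\
+\sum_{i\le j}(j-i+1)(c_in_j+d_im_j).
\end{multline*}
So \eqref{mf} is Theorem 2.2 of \cite{FF}, and the case ${\bf c}={\bf d}=0$ is
Theorem 2.1 there.

\begin{lem}
The homomorphism $\pi$ is well defined.
\end{lem}
\begin{proof}
The image of $a(z)^ib(z)^j$ is a combination of products of $i$ distinct
currents $E^l$ and $j$ distinct currents $F^r$. In particular $j\le s$.
The sets of neighbors of the $F^r$ are disjoint and have nondecreasing sizes
$\la_{r-1}-\la_r$. So any $j$ of the $F^r$ have at least $\la_0-\la_j$
neighbors, and a nonzero product has $i\le\la_j$. This gives \eqref{rel1}.
Relations \eqref{rel2} hold because the sequences $C_l$ and $D_r$ are
nondecreasing.
\end{proof}

Fix $n,m$. Let $\cF$ be the dual of the component of $A$ of degree $n$ in $a$
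and $m$ in $b$. It consists of polynomials
$f(\xi_1,\dots,\xi_n;\eta_1,\dots,\eta_m)$. For partitions $\al$ of $n$ and
$\be$ of $m$, let $\rho_{\al,\be}$ apply $\rho_\al$ to the $\xi$'s and
$\rho_\be$ to the $\eta$'s. Call the new variables $t_p$ and $w_p$. Order the
pairs $(\al,\be)$ lexicographically and put
$$\cF_{\al,\be}=\{f\in\cF:\ \rho_{\gamma,\delta}f=0
\text{ for all }(\gamma,\delta)>(\al,\be)\}.$$
These spaces form a finite filtration of $\cF$ with successive quotients
$\rho_{\al,\be}\cF_{\al,\be}$. By \eqref{rel1} the quotient is zero unless
$\al_1\le\la_0$ and $\be_1\le s$, which we now assume.

Let $\al$ have $n_i$ parts equal to $i$ and let $\be$ have $m_j$ parts equal to
$j$. The conjugate partitions are $\bN=(N_l)$ and $\bM=(M_r)$. Let $\Lambda$ be
the ring of polynomials invariant under permutations of the $t_p$ with equal
$\al_p$ and of the $w_p$ with equal $\be_p$. Its character is
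$1/((q)_\bn(q)_\bm)$.

For a polynomial in $B_{\bN,\bM}^*$, let $\ev$ substitute $t_1,\dots,t_{N_l}$
for the variables of $E^l$ and $w_1,\dots,w_{M_r}$ for those of $F^r$. Then
$\Pi=\ev\Pi_{\bN,\bM}$ has degree $Q(\bn,\bm)$. Up to sign it equals
\begin{multline}\label{Pi}
\prod_pt_p^{C_1+\dots+C_{\al_p}}\prod_pw_p^{D_1+\dots+D_{\be_p}}
\prod_{p<p'}(t_p-t_{p'})^{2\al_{p'}}\prod_{p<p'}(w_p-w_{p'})^{2\be_{p'}}\\
\times\prod_{p,p'}(t_p-w_{p'})^{(\al_p-\la_{\be_{p'}})_+},
\end{multline}
because $(i-\la_j)_+$ edges join $E^1,\dots,E^i$ to $F^1,\dots,F^j$.

\begin{lem}\label{upper}
$\rho_{\al,\be}\cF_{\al,\be}\subset\Pi\Lambda$.
\end{lem}
\begin{proof}
Let $f\in\cF_{\al,\be}$. Both $\rho_{\al,\be}f$ and $\Pi$ lie in $\Lambda$, and
the factors in \eqref{Pi} are pairwise coprime. So it suffices to check
divisibility by each factor. The powers of $t_p$ and $w_p$ are supplied by
\eqref{rel2}. The powers of $t_p-t_{p'}$ and $w_p-w_{p'}$ are supplied by
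Lemma \ref{double}, applied to $f$ in the variables $\xi$ and to $\rho_\al f$ in
the variables $\eta$.

For the last factor let $i=\al_p$ and $j=\be_{p'}$, with $i>\la_j$. Set
$\eta_1=\dots=\eta_j=w$ and expand $f$ in the differences
$\xi_1-w,\dots,\xi_i-w$. By \eqref{rel1}, the result vanishes when any $\la_j+1$
of these differences vanish. Hence each monomial of the expansion omits at most
$\la_j$ of them. Setting $\xi_1=\dots=\xi_i=t$ therefore gives a multiple of
$(t-w)^{i-\la_j}$.
\end{proof}

\begin{lem}\label{lower}
$\pi^*B_{\bN,\bM}^*\subset\cF_{\al,\be}$ and
$\rho_{\al,\be}\,\pi^*B_{\bN,\bM}^*=\Pi\Lambda$.
\end{lem}
\begin{proof}
For $\theta\in B_{\bN,\bM}^*$, the polynomial $\rho_{\gamma,\delta}\pi^*\theta$
is the value of $\theta$ on
$\pi\bigl(\prod_pa(t_p)^{\gamma_p}\prod_pb(w_p)^{\delta_p}\bigr)$. By Lemma
\ref{triang} this is zero for $(\gamma,\delta)>(\al,\be)$, and it is a fixed
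nonzero multiple of $\ev\theta$ for $(\gamma,\delta)=(\al,\be)$.

By Lemma \ref{graph}, it remains to see that $\ev\Lambda_{\bN,\bM}=\Lambda$. The
left side is the ring generated by the power sums of the sets
$\{t_1,\dots,t_{N_l}\}$ and $\{w_1,\dots,w_{M_r}\}$. Consecutive differences of
these are the power sums of the sets $\{t_p:\al_p=l\}$ and $\{w_p:\be_p=r\}$,
which generate $\Lambda$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemmas \ref{upper} and \ref{lower}, the quotient of the filtration labeled
by $(\al,\be)$ is $\Pi\Lambda$. Its character is
$q^{Q(\bn,\bm)}/((q)_\bn(q)_\bm)$, which proves \eqref{mf}. The same lemmas show
that the image of $\pi^*$ covers every quotient. So $\pi^*$ is surjective and
$\pi$ is injective.
\end{proof}

\section{Fusion products}
\subsection{Principal subspaces}
Let $e_n,h_n,f_n$ be the standard loop generators of $\slth$, of $q$-degree
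$-n$. As in \cite{FF}, the module $L_{i,k}$ is generated by a vector $v_{i,k}$
of $q$-degree zero with $f_0v_{i,k}=e_1v_{i,k}=0$ and $h_0v_{i,k}=-iv_{i,k}$.
Its principal subspace is $W_{i,k}=\C[e_0,e_{-1},\dots]v_{i,k}$. We use the
following known description.

\begin{prop}[\cite{FS}; see also {\cite[Theorem 3.1]{CLM}} for (a)]\label{FS}
Put $x_n=e_{-n}$.

{\rm(a)} $W_{i,k}\simeq\C[x_0,x_1,\dots]/(x(z)^{k+1},\,x_0^{i+1})$.

{\rm(b)} The monomials $\prod x_n^{\xi_n}$ with $\xi_0\le i$ and
$\xi_n+\xi_{n+1}\le k$ form a basis of this algebra.
\end{prop}

Part (b) is needed only in Section 4. Fix two modules of positive levels,
numbered as in the Introduction, and put
$$K=k_1+k_2,\qquad I=i_1+i_2,\qquad \iota=\min(i_1,i_2).$$
By (a), the space $T=W_{i_1,k_1}\T W_{i_2,k_2}$ is the algebra generated by two
currents $x(z),y(z)$ with
\begin{equation}\label{T}
x(z)^{k_1+1}=y(z)^{k_2+1}=0,\qquad x_0^{i_1+1}=y_0^{i_2+1}=0.
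\end{equation}
The element $e_{-n}$ acts by $a_n=x_n+y_n$, and $e_{-n}\T u^j$ acts by $b_n=x_n$
for $j>0$. So the $m$-th fusion subspace $T_m$ is spanned by the monomials in
$a_n,b_n$ of degree at most $m$ in $b$. The fusion product
$W_{i_1,k_1}*W_{i_2,k_2}$ is the graded algebra $\gr T$.

From now on $A$ and $B$ are the algebras of Section 2 with $s=k_1$ and
$$\la_j=K-2j,\qquad
C_l=\begin{cases}0,&l\le I,\\1,&l>I,\end{cases}\qquad
D_r=\begin{cases}0,&r\le\iota,\\1,&r>\iota.\end{cases}$$
This $A$ is the algebra of \cite[Proposition 3.1]{FF}. In $B$ the neighbors of
$F^r$ are $E^{K-2r+1}$ and $E^{K-2r+2}$.

\begin{theorem}\label{W}
If \eqref{cond} holds, then $W_{i_1,k_1}*W_{i_2,k_2}\simeq A$. In particular
its character is given by \eqref{mf}.
\end{theorem}

\begin{lem}\label{lef}
For all $i_1,i_2$, relations \eqref{rel1} hold in $\gr T$.
\end{lem}
\begin{proof}
Clearly $a(z)^{K+1}=b(z)^{k_1+1}=0$. Consider the graded ring
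$R=\C[x,y]/(x^{k_1+1},y^{k_2+1})$ and put $a=x+y$, $b=x$. This ring is a tensor
product of two irreducible $\slt$-modules, in which $a$ acts as $e$ and $R_p$ is
the space of weight $2p-K$. Hence $R_{K-j+1}=a^{K-2j+2}R_{j-1}$ for
$1\le j\le k_1$. So in $R$ we have
$$a^{K-2j+1}b^j=a^{K-2j+2}g(a,b)$$
for some form $g$ of degree $j-1$. Substituting $x(z),y(z)$ for $x,y$, we see
that the coefficients of $a(z)^{K-2j+1}b(z)^j$ lie in $T_{j-1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{W}]
We have $a_0^{I+1}=0$ in $T$, so $z^{l-I}\mid a(z)^l$ for $l>I$. Under
\eqref{cond}, the relations \eqref{rel2} for $b$ are either empty or follow from
$b_0=x_0=0$. With Lemma \ref{lef} this gives a surjection $A\to\gr T$.

Now define $\phi:T\to B$ by
\begin{equation}\label{subst}
x\mapsto\sum_{r=1}^{k_1}(E^{K-2r+2}+F^r),\qquad
y\mapsto\sum_{r=1}^{k_1}(E^{K-2r+1}-F^r)+\sum_{l=1}^{k_2-k_1}E^l.
\end{equation}
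The right sides are sums of $k_1$ and $k_2$ currents of square zero, so the
first two relations in \eqref{T} hold. If $(i_1,i_2)=(k_1,k_2)$, there is
nothing more to check. Otherwise $i_1=0$ and $I=i_2<k_2-k_1+2$. Then every
current in the image of $x$ has shift $1$, so $x_0\mapsto0$. Also
$y_0\mapsto E^1_0+\dots+E^{i_2}_0$, whose $(i_2+1)$-st power vanishes. Thus
$\phi$ is well defined.

Grade $B$ by the total degree in the $F^r$. Then $\phi(a)=\sum E^l$ has degree
zero, and $\phi(b)$ is $\sum F^r$ plus terms of degree zero. So $\phi$ induces a
homomorphism $\gr T\to B$, and the composition $A\to\gr T\to B$ is $\pi$. Since
$\pi$ is injective, $A\to\gr T$ is an isomorphism.
\end{proof}

\subsection{The limit construction}
In the character of $L_{i_1,k_1}*L_{i_2,k_2}$, the variable $z$ records the
eigenvalue of $h_0$. The next lemma is used in \cite{FF}. We include a proof by
the usual argument with Demazure modules (cf.\ \cite{Kum}).

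\begin{lem}\label{limit}
For arbitrary $i_1,i_2$ let $\chi(z,u,q)=\ch W_{i_1,k_1}*W_{i_2,k_2}$. Then,
coefficientwise,
$$\ch L_{i_1,k_1}*L_{i_2,k_2}=\lim_{N\to\infty}
z^{-I-2NK}q^{KN^2+IN}\chi(z^2q^{-2N},u,q).$$
\end{lem}
\begin{proof}
For a subalgebra $\fa\subset\slth$ and a vector $w$ of the tensor product, let
$F_m(\fa,w)$ be the space obtained from $w$ by applying the elements of
$U(\fa\T\C[u])$ of $u$-degree at most $m$. Thus $F_m=F_m(\slth,w_0)$, where
$w_0=v_{i_1,k_1}\T v_{i_2,k_2}$.

Let $\fb$ be the Borel subalgebra with simple root vectors $f_0,e_1$. Put
$\fp_0=\fb+\C e_0$ and $\fp_1=\fb+\C f_{-1}$, and let $\sigma_0,\sigma_1$ be the
standard lifts of the corresponding simple reflections. Define
$w_{n+1}=\sigma_rw_n$, where $r\equiv n\pmod 2$. Each $w_n$ is a product of two
extremal vectors. The root vector added to $\fb$ in $\fp_r$ kills both factors of
$w_{n+1}$. So the PBW theorem gives
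$$F_m(\fb,w_{n+1})=F_m(\fp_r,w_{n+1})\supset F_m(\fb,w_n).$$
Hence the unions $G_m=\bigcup_nF_m(\fb,w_n)$ satisfy
$(g\T u^j)G_m\subset G_{m+j}$ for all $j,m$ and all $g\in\fp_0\cup\fp_1$. The
elements $g$ with this property form a subalgebra, which must be $\slth$.
Therefore $F_m\subset G_m$.

Let $\fe$ be the span of all $e_n$. The Cartan subalgebra, the $h_n$ with $n>0$
and the $f_n$ with $n\ge0$ act by scalars on both factors of $w_{2N}$. Using PBW
again, and $w_{2N}\in F_0$, we get
$$F_m(\fb,w_{2N})\subset F_m(\fe,w_{2N})\subset F_m.$$
Weight spaces are finite dimensional. So in a given weight space the three
spaces coincide for large $N$.

Finally, $(\sigma_1\sigma_0)^N$ takes $w_0$ to $w_{2N}$ and conjugates $e_n$ to
$\pm e_{n+2N}$. It therefore maps $T_m=F_m(\fe,w_0)$ onto $F_m(\fe,w_{2N})$. The
vector $w_{2N}$ has $h_0$-weight $-I-2NK$ and $q$-degree $KN^2+IN$, and the
formula follows.
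\end{proof}

For $\bs\in\Z^K$ and $\bm\in\Z_{\ge0}^{k_1}$ put
$$P(\bs,\bm)=\sum_ls_l^2+\sum_rM_r(M_r+s_{K-2r+1}+s_{K-2r+2})
-\sum_{l\le I}s_l-\sum_{r\le\iota}M_r.$$

\begin{theorem}\label{L}
If \eqref{cond} holds, then
\begin{equation}\label{Lf}
\ch L_{i_1,k_1}*L_{i_2,k_2}=\frac1{(q)_\infty}
\sum_{\substack{s_1\ge\dots\ge s_K\\ \bm\in\Z_{\ge0}^{k_1}}}
\frac{z^{2(s_1+\dots+s_K+|\bm|)-I}\,u^{|\bm|}\,q^{P(\bs,\bm)}}
{(q)_\bm\prod_{l=1}^{K-1}(q)_{s_l-s_{l+1}}}.
\end{equation}
\end{theorem}
\begin{proof}
Insert \eqref{mf} into Lemma \ref{limit} and put $N_l=s_l+N$. The parameter $N$
cancels from the exponents, and we obtain the terms of \eqref{Lf} with
$s_K\ge-N$ and with $(q)_{s_K+N}$ in place of $(q)_\infty$. The quadratic part of
$P$ is positive definite, since
$$s^2+s'^2+M(M+s+s')=(s+M/2)^2+(s'+M/2)^2+M^2/2.$$
So only finitely many terms contribute to each power of $q$, and the limit may
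be taken termwise.
\end{proof}

The right side of \eqref{Lf} is the limit in \cite[Corollary 3.2]{FF}. It is the
formula of \cite[Theorem 3.1]{FF}, whose summation variables are our
$s_l+|\bm|/K$. In the printed formula one has to restore the factor $u^{|\bm|}$,
read $(q)_{s_i}$ as $(q)_{s_i-s_{i+1}}$, and let $s_i$ run over $|\bm|/K+\Z$.

\subsection{The range of validity}
\begin{prop}\label{sharp}
If \eqref{cond} fails, then the conclusions of Theorems \ref{W} and \ref{L} are
both false, even at $u=1$.
\end{prop}
\begin{proof}
The right side of \eqref{Lf} is coefficientwise at least
$z^{-I}\ch A(z^2,u,q)$, as one sees from the terms with $s_K\ge0$. Also
$T\subset L_{i_1,k_1}\T L_{i_2,k_2}$. Let $\Delta_j$ be the dimension of the
subspace of $h_0$-weight $I+2j$ and $q$-degree $j$ in
$L_{i_1,k_1}\T L_{i_2,k_2}$. It suffices to find $j$ such that the coefficient of
$z^{I+j}q^j$ in $\ch A|_{u=1}$ exceeds $\Delta_j$.

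In $q$-degree $p$ the $h_0$-weights of $L_{i,k}$ are at most $i+2p$. The space
of weight $i+2p$ is spanned by $e_{-1}^pe_0^iv_{i,k}$, which vanishes for
$p>k-i$. Hence $\Delta_j\le j+1$, and $\Delta_j\le j$ if $j>k-i$ for one of the
two modules.

On the other hand, let $0\le m\le k_1$, $n\ge0$ and $n+2m\le K$. The term of
\eqref{mf} with $\bN=(1^n)$, $\bM=(1^m)$ contains the monomial
$z^{n+m}u^mq^{(n-I)_++(m-\iota)_+}$.

Suppose $\iota>0$. Then $I<K$. Take $j=0$. The pairs $(n,m)=(I,0)$ and $(I-1,1)$
show that the coefficient is at least $2$, while $\Delta_0\le1$.

Suppose $\iota=0$. Write the modules as $L_{0,k'}$ and $L_{I,k''}$. With our
numbering convention, the failure of \eqref{cond} implies $I\ge1$ and
$k'\ge k''-I+2$. Take $j=k''-I+1$. Then $j\le k_1$ and $I+2j\le K$. The pairs
$(I+j-m,m)$, $0\le m\le j$, show that the coefficient is at least $j+1$, while
$\Delta_j\le j$.
\end{proof}

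\section{Arbitrary highest weights}
We now drop condition \eqref{cond}. A \emph{state} is an integer triple
$p=(p_1,p_2,p_3)$ with $0\le p_1\le k_1$, $0\le p_2\le k_2$, $0\le p_3\le K$. A
\emph{digit} is a monomial $a^{\al-j}b^j$, $0\le j\le\al$. It is \emph{allowed}
in the state $p$ if
$$\al\le p_3,\qquad j\le\min(p_1,\,p_2,\,p_1+p_2-\al),$$
and it then leads to the state
$$p'=\bigl(k_1-j-(\al-p_2)_+,\ k_2-j-(\al-p_1)_+,\ K-\al-j\bigr).$$
A monomial $\prod_na_n^{\al_n-j_n}b_n^{j_n}$ is \emph{$p$-admissible} if,
starting from $p$ and reading its digits in the order $n=0,1,\dots$, we meet
only allowed digits. It is \emph{admissible} if this holds for $p=(i_1,i_2,I)$.

\begin{theorem}\label{basis}
The admissible monomials form a basis of $W_{i_1,k_1}*W_{i_2,k_2}$. Hence its
character is $\chi_{(i_1,i_2,I)}$, where the series $\chi_p$ are determined by
$\chi_p(0,u,q)=1$ and
$$\chi_p(z,u,q)=\sum_{a^{\al-j}b^j\text{ \rm allowed in }p}
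z^\al u^j\,\chi_{p'}(qz,u,q).$$
The character of $L_{i_1,k_1}*L_{i_2,k_2}$ is obtained from it by Lemma
\ref{limit}.
\end{theorem}

We first count the monomials, then treat level one, and finally reduce the
general case to level one.

\begin{lem}\label{count}
In each $(z,q)$-degree, the number of admissible monomials equals the dimension
of $T$.
\end{lem}
\begin{proof}
Fix a state $p$ and a sequence $(\al_n)$ with finite support. We claim that the
number of $p$-admissible monomials with these $\al_n$ equals the number of
decompositions $\al_n=\xi_n+\eta_n$ into nonnegative integers with
$$\xi_n+\xi_{n+1}\le k_1,\quad\eta_n+\eta_{n+1}\le k_2,\quad
\xi_0\le p_1,\quad\eta_0\le p_2,\quad\al_0\le p_3.$$
By Proposition \ref{FS}(b), the claim implies the lemma.

We use induction on the last nonzero position of $(\al_n)$, the zero sequence
being trivial. We may assume $\al_0\le p_3$. Once $\xi_n,\eta_n$ are fixed for
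$n\ge1$, the number $\xi_0$ ranges over the interval
$$\max(0,\ \al_0-p_2,\ \al_0+\eta_1-k_2)\le\xi_0\le\min(\al_0,\ p_1,\ k_1-\xi_1).$$
Compare each lower bound with each upper bound. The interval contains more than
$j$ integers if and only if $a^{\al_0-j}b^j$ is a digit allowed in $p$ and
$\xi_1\le p_1'$, $\eta_1\le p_2'$, $\al_1\le p_3'$. Summing over $j\ge0$ and
applying the induction hypothesis to each $p'$ proves the claim.
\end{proof}

Call $\sum n^2\al_n$ the \emph{height} of a monomial. We order the monomials by
declaring that greater height means smaller. Ties are broken lexicographically,
first by $(j_0,j_1,\dots)$ and then by $(\al_0,\al_1,\dots)$. This total order is
compatible with multiplication. A monomial is \emph{standard} if in $\gr T$ it
is not a linear combination of smaller monomials. Since homogeneous components
are finite dimensional, the standard monomials form a basis.

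We need two special cases. A \emph{pair} is the case $(k_1,k_2)=(1,1)$. A
\emph{single} is the case $(k_1,k_2)=(0,1)$, where $x=b=0$. The states that occur
are
$$O=(1,1,2),\quad H=(1,1,1),\quad X=(1,0,1),\quad Y=(0,1,1),\quad Z=(0,0,0).$$
For a pair, the digit $1$ is always allowed and leads to $O$. The other allowed
digits act as follows:
$$a:\ O,H\to H,\ \ X\to Y,\ \ Y\to X;\qquad b:\ O,H\to Z;\qquad a^2:\ O\to Z.$$
A single is in the state $Y$ or $Z$. The digit $1$ leads to $Y$, and the only
other transition is $a:Y\to Z$.

\begin{lem}\label{one}
For a pair or a single, the admissible monomials are exactly the standard ones.
\end{lem}
\begin{proof}
By Lemma \ref{count}, whose proof also covers singles, it suffices to show that
a nonadmissible monomial is not standard. For a pair, the list of transitions
shows that such a monomial is divisible by one of
$$a_n^3,\ \ a_n^2a_{n+1},\ \ a_na_{n+1}^2,\ \ b_n^2,\ \ b_nb_{n+1},\ \ a_nb_n,
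\ \ b_na_{n+1},\ \ a_n^2b_{n+1},\ \ a_0^{I+1},$$
or, when $\iota=0$, by some $a_0\cdots a_{n-1}b_n$ with $n\ge0$.

By Lemma \ref{lef}, $a(z)^3=a(z)b(z)=b(z)^2=0$ in $\gr T$. Modulo monomials of
greater height, these relations say that the first six monomials vanish and that
$b_na_{n+1}\equiv-a_nb_{n+1}$. The right side here is the smaller monomial. It
follows that
$$a_n^2b_{n+1}\equiv-a_nb_na_{n+1}\equiv0,\qquad
a_0\cdots a_{n-1}b_n\equiv\pm b_0a_1\cdots a_n.$$
Finally $a_0^{I+1}=0$. If $\iota=0$, then $b_0$ equals $0$ or $a_0$ in $T$, so
$b_0=0$ in $\gr T$. Thus no multiple of a listed monomial is standard.

For a single, the same argument applies to $b_n$, $a_n^2$, $a_na_{n+1}$ and
$a_0^{I+1}$.
\end{proof}

In general we take $k_1$ pairs and $k_2-k_1$ singles, and call them
\emph{factors}. We give them initial states with sum $(i_1,i_2,I)$ as follows.
Put $\iota$ pairs in the state $O$. If $i_1\ge i_2$, put $i_1-i_2$ further pairs
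in the state $X$. If $i_1<i_2$, put $i_2-i_1$ further factors in the state $Y$,
using the singles first. All other factors start in $Z$.

\begin{lem}\label{factor}
Every admissible monomial is a product of admissible monomials of the factors.
\end{lem}
\begin{proof}
Call a collection of states of the factors \emph{good} if $X$ and $Y$ do not
both occur, and if all singles are in $Y$ whenever some pair is in $Y$. The
initial collection is good. Take a good collection with sum $p$ and a digit
$a^{\al-j}b^j$ allowed in $p$. It suffices to split the digit among the factors
so that the new collection is good and has sum $p'$.

Suppose that $h$ pairs are in $O$ or $H$, that $o$ of these are in $O$, and that
$g$ factors are in $X$ or $Y$. Then $\{p_1,p_2\}=\{h,h+g\}$ and $p_3=h+g+o$. So
$$j\le h,\qquad\al\le h+g+\min(o,h-j).$$
Give the letter $b$ to $j$ of the $h$ pairs, using those in $H$ first. Then hand
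out the $\al-j$ letters $a$, one to a factor, in this order: to the other $h-j$ of
these pairs, to the singles in $Y$, and to the pairs in $X$ or $Y$. If letters
remain, give a second $a$ to pairs in $O$ that did not receive $b$. There are
$\min(o,h-j)$ such pairs, so all letters are placed.

The first coordinate of the new state of a pair is $0$ exactly when the pair
received $b$ or $a^2$, or received $a$ in the state $X$. There are
$j+(\al-p_2)_+$ such pairs. Likewise the second coordinate is $0$ exactly for the
factors that received $b$ or $a^2$, or received $a$ in the state $Y$. There are
$j+(\al-p_1)_+$ of them. The third coordinates add up to $K-\al-j$. So the new
sum is $p'$.

A new $X$ comes only from a pair in $Y$ that received $a$. In that case all
singles were in $Y$, received $a$, and are now in $Z$. No pair is now in $Y$,
since none was in $X$. A new pair in $Y$ comes only from $X$. In that case all
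singles were in $Z$ and are now in $Y$. So the new collection is good.
\end{proof}

\begin{proof}[Proof of Theorem \ref{basis}]
Let $T^\nu$ be the algebra \eqref{T} of the factor $\nu$, with weights given by
the first two coordinates of its initial state. The substitution
$x\mapsto\sum_\nu x^\nu$, $y\mapsto\sum_\nu y^\nu$ respects \eqref{T} and the
filtrations. It induces a homomorphism
$$\gr T\to\bigotimes_\nu\gr T^\nu,\qquad
a\mapsto\sum_\nu a^\nu,\quad b\mapsto\sum_\nu b^\nu.$$
The image of a monomial $\mu'$ is a sum of the tensors $\bigotimes\mu'_\nu$, with
positive coefficients, over all factorizations $\mu'=\prod\mu'_\nu$.

Let $\mu$ be admissible. By Lemmas \ref{factor} and \ref{one},
$\mu=\prod\mu_\nu$ with each $\mu_\nu$ standard for $T^\nu$. Let $\theta_\nu$ be
the coefficient of $\mu_\nu$ in the basis of standard monomials of $\gr T^\nu$.
It vanishes on the monomials smaller than $\mu_\nu$. If
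$\prod\mu'_\nu\le\mu$, then either some $\mu'_\nu$ is smaller than $\mu_\nu$, or
$\mu'_\nu=\mu_\nu$ for all $\nu$. Hence $\bigotimes\theta_\nu$ vanishes on the
images of all monomials smaller than $\mu$, but not on the image of $\mu$. So
$\mu$ is standard.

The admissible monomials are therefore linearly independent, and by Lemma
\ref{count} they form a basis. The recursion is obtained by separating the
digit with $n=0$.
\end{proof}

\end{document}
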